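\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{example}[theorem]{COUNTER-EXAMPLE}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\BB}{\mathcal B}
\newcommand{\YY}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\w}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{On the Singularities of the Fixed-Energy Scattering Amplitude for Rough and Oscillating Potentials}
\author{Claude}
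\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two Schr\"odinger operators in $\R^d$, $d\ge3$, with short-range electric and magnetic potentials, whose scattering amplitudes at one energy $k^2$ have the same singularities. We prove that the differences of the electric potentials and of the magnetic fields decay faster than any power, provided this is true of their parts with frequencies outside some compact subset of the ball $|\xi|<2k$. Neither smoothness nor an asymptotic expansion is assumed. The radius $2k$ is optimal.
\end{abstract}

\section{Introduction}

{\bf 1.1 Background.}
For $d\ge3$, exponentially decreasing electric potentials and magnetic fields are determined by the scattering matrix at one energy $k^2>0$ \cite{No,ER,PSU}. With slower decay there are transparent potentials. Those of Newton and Sabatier in $\R^3$ behave like $|x|^{-3/2}\cos(2k|x|-\pi/4)$ (see \cite{CS}). In the plane there are rational examples \cite{Gr} and examples in the Schwartz class \cite{GN}.

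For potentials with power decay one therefore asks whether the behaviour at infinity is determined. Joshi and S\'a Barreto \cite{JS1,JS2} proved this for expansions in smooth homogeneous terms of integer orders. The work closest to ours is that of Weder and Yafaev \cite{WY}. Their Theorem~4.2 allows arbitrary short-range orders and recovers all electric and magnetic terms from the forward singularity of the amplitude at one energy. Long-range homogeneous terms are treated in \cite{Jo,WY2}, and consequences for global uniqueness in \cite{We}. A recent analysis of the forward singularity is given in \cite{LOSZ}.

These results on asymptotics rest on the fact that the scattering matrix is a pseudodifferential operator. For this the potentials are taken to be symbols, that is, every differentiation gains a factor $|x|^{-1}$. Roughness and oscillations at infinity are thus excluded. Here we show that roughness of the potentials is no obstacle, and we find exactly up to which frequency their difference may oscillate.

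\bigskip
{\bf 1.2 Setting the problem.}
Let $H_j=(i\nabla+A_j)^2+V_j$, $j=1,2$, act in $L^2(\R^d)$, $d\ge3$. About the real measurable functions $V_j$, $A_j$ we assume only that
\begin{equation}\label{sr}
|V_j(x)|+|A_j(x)|+|\dv A_j(x)|\le C\br{x}^{-\rho},\qquad \rho>1,
\end{equation}
where $\br x=(1+|x|^2)^{1/2}$. Let $S_j$ be the scattering matrices at the energy $k^2$. They are unitary operators in $\hh=L^2(\Sp)$, where $\Sp=\Sp^{d-1}$. The two amplitudes have the same singularities if
\begin{equation}\label{data}
S_1-S_2\ \text{ has an integral kernel in }C^\infty(\Sp\times\Sp).
\end{equation}
For symbols the amplitudes are smooth off the diagonal \cite{Ag}, so that (\ref{data}) is then a condition on the forward singularities alone. We put
\[
W=V_1-V_2,\qquad B=A_1-A_2,\qquad F=\curl B,\qquad F_{il}=\partial_iB_l-\partial_lB_i ,
\]
and $D=-i\nabla$. A function is called {\it rapidly decreasing} if it is bounded by $C_N\br x^{-N}$ for every $N$.

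\bigskip
{\bf 1.3 Main results.}
Suppose that
\begin{equation}\label{hyp}
\begin{gathered}
(1-\chi(D))W\ \text{ and }\ (1-\chi(D))F\ \text{ are rapidly decreasing}\\
\text{for some }\chi\in C_0^\infty(\{|\xi|<2k\}).
\end{gathered}
\end{equation}
Our main result, Theorem~\ref{main}, states that (\ref{sr})--(\ref{hyp}) imply that $W$ and $F$ are rapidly decreasing. Condition (\ref{hyp}) concerns only the differences, and it is necessary for the conclusion. Counter-example~\ref{sharp} shows that, whatever $\rho$ is, the number $2k$ cannot be replaced by a larger one.

Here are some functions $f$ for which $(1-\chi(D))f$ is rapidly decreasing with a suitable $\chi$. First, $f$ may be any smooth function such that $\partial^\alpha f=O(\br x^{-\delta|\alpha|})$ for all $\alpha$ and some $\delta>0$. Indeed, if $\chi=1$ near zero, then $(1-\chi(D))f=(1-\chi(D))\Delta^{-N}\Delta^Nf$. The case $\delta=1$ already contains the uniqueness assertion of Theorem~4.2 of \cite{WY}. Second, such a function may be multiplied by $e^{i\xi_0\cdot x}$ with $|\xi_0|<2k$, or by $e^{i\kappa\br x}$ with $|\kappa|<2k$. Finite sums are allowed as well. Thus the frequency of the Newton--Sabatier potentials is precisely the borderline one.

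Homogeneous functions with rough angular dependence need not satisfy (\ref{hyp}). They are covered by Theorem~\ref{rough}: under (\ref{sr}) and (\ref{data}), homogeneous asymptotic terms are determined even if they are only bounded and measurable on the sphere, with no condition on derivatives of the remainders.

Both theorems are uniqueness statements; unlike \cite{WY}, we give no reconstruction algorithm. Note also that in our setting the amplitudes may be singular off the diagonal, and that (\ref{data}) is used in all directions.

\bigskip
{\bf 1.4 The method.}
Let $K$ be the Born approximation to $S_1-S_2$. In Section~3 we show that, at angular momenta greater than $R$, the operator $K$ is smaller by a factor $R^{1-\rho}$ than a certain norm of $(W,B)$ in the region $|x|\ge cR$. In Section~4 we bound that norm by $K$ and iterate. At the outset $K$ need not be a Hilbert--Schmidt operator, so a first iteration is carried out in the scale of Schatten classes.

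Several ingredients are borrowed. The use of the Radon transform in two-dimensional planes avoiding the origin comes from \cite{WY}. Direction-dependent Green functions go back to Faddeev \cite{Fa}. The passage from free waves to almost free waves by Duhamel's formula is familiar from dispersive equations. For Schatten bounds in the direct problem see \cite{FS}, and for the Hilbert--Schmidt norm of the Born approximation see, e.g., \cite{KSZ}. Band-limited differences of potentials appear in the stability estimates of \cite{LTS} on bounded domains.

\section{Basic Notions}

{\bf 2.1 Scattering theory.}
By scaling we take $k=1$. We may assume that $\rho<2$, and we put $\eps=\rho-1$. A function is {\it short-range} if it is $O(\br x^{-\rho'})$ for some $\rho'>1$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. For an operator, $\|\cdot\|_p$ is the norm in the Schatten class $\mathfrak S_p$, and $\|\cdot\|_\infty$ is the operator norm.

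The letter $r$ runs over $1,2,4,\dots$. Let $\Omega_1=\{|x|<4\}$ and $\Omega_r=\{r/4<|x|<4r\}$ for $r\ge2$. Fix real smooth functions with $\sum\psi_r^2=1$ such that $\psi_1$ is supported in $|x|\le2$ and, for $r\ge2$, $\psi_r(x)=\psi(x/r)$ is supported in $r/2\le|x|\le2r$. The Agmon--H\"ormander spaces have the norms
\[
\|f\|_{\BB}=\sum_r r^{1/2}\|f\|_{L^2(\Omega_r)},\qquad
\|u\|_{\BB_2^*}=\sup_r r^{-1/2}\|u\|_{H^2(\Omega_r)}.
\]
Let $H=H_0+Q$, $H_0=-\Delta$, have coefficients satisfying (\ref{sr}). Then
\begin{equation}\label{tail}
\|1_{|x|>R}\,Qu\|_{\BB}\le C\br R^{-\eps}\|u\|_{\BB_2^*}.
\end{equation}

We use the following standard facts; see \cite[Ch.~XIV]{Ho} and \cite[\S2]{PSU}. The operator $Ef(x)=\int_\Sp e^{ix\cdot\omega}f(\omega)d\omega$ is bounded from $\hh$ to $\BB_2^*$, and $E^*$ is bounded from $\BB$ to $\hh$. The operator $G_0^\pm=(H_0-1\mp i0)^{-1}$ is bounded from $\BB$ to $\BB_2^*$, and $I+QG_0^\pm$ is invertible in $\BB$. Put
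\[
G^\pm=G_0^\pm(I+QG_0^\pm)^{-1},\qquad E^\pm=(I-G^\pm Q)E=(I+G_0^\pm Q)^{-1}E .
\]
Then $S=I+c_0E^*QE^+$, where $c_0=-i\pi(2\pi)^{-d}$.

With a short-range pair $\w=(W,B)$ we associate the form
\[
\w[u,v]=\int\big(Wu\bar v-B\cdot(\bar v\,Du+u\,\overline{Dv})\big)\,dx .
\]
If $U_1,U_2$ map $\hh$ to functions on $\R^d$, then $\w[U_1,U_2]$ denotes the operator in $\hh$ with the form $\w[U_1f,U_2g]$. The resolvent identity gives
\begin{equation}\label{ident}
S_1-S_2=c_0\,(\w+\mathbf q)[E_1^+,E_2^-],\qquad \mathbf q=(B\cdot(A_1+A_2),\,0).
\end{equation}

The Born operator is $K(\w)=\w[E,E]$. Its norm is at most $C_{\rho'}\|\br x^{\rho'}\w\|_{L^\infty}$ for any $\rho'>1$. A translation of $\w$ conjugates $K(\w)$ by a unitary operator, so that for Schwartz functions $g$
\begin{equation}\label{conv}
\|K(g*\w)\|_p\le\|g\|_{L^1}\|K(\w)\|_p .
\end{equation}
We parametrize $\Sp\times\Sp$ by
\[
\nu=m\theta+\xi/2,\quad \omega=m\theta-\xi/2,\qquad \theta\in\Sp,\quad \xi\perp\theta,\quad m=(1-|\xi|^2/4)^{1/2}.
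\]
Since $d\nu\,d\omega=4\delta(|\nu|^2-1)\delta(|\omega|^2-1)$ as a measure on $\R^{2d}$, we have
\begin{equation}\label{meas}
\iint f\,d\nu d\omega=\int_{|\xi|<2}\frac{m^{d-3}}{|\xi|}\int_{\Sp\cap\xi^\perp}f\,d\theta\,d\xi
=\int_\Sp\int_{\xi\in\theta^\perp,\,|\xi|<2}m^{d-3}f\,d\xi\,d\theta .
\end{equation}
If $\w$ has compact support, the kernel of $K(\w)$ is
\begin{equation}\label{born}
K(\nu,\omega)=\hat W(\xi)-2m\,\theta\cdot\hat B(\xi).
\end{equation}
By truncation and (\ref{meas}), this remains true if $\w\in L^2$ and $K(\w)\in\mathfrak S_2$.

\bigskip
{\bf 2.2 Local norms.}
If $U$ is a bounded operator from a Hilbert space to $L^2\cap L^\infty$, then
\begin{equation}\label{crude}
\|wU\|_p\le\|w\|_{L^p}\|U\|,\qquad 2\le p\le\infty ,
\end{equation}
where $wU$ is regarded as an operator into $L^2$. For $p=2$ this holds because $\sum_n|Ue_n(x)|^2\le\|U\|^2$ for an orthonormal basis $e_n$. The case $p=\infty$ is obvious, and the rest follows by interpolation.

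Let $\YY_r$ be the space of functions supported in $|x|\le4r$ with finite norm
\[
\|u\|_{\YY_r}=r^{-1/2}\big(\|u\|_{H^1}+\|u\|_{W^{1,\infty}}\big)+r^{1/2}\|(\Delta+1)u\|_{L^2}.
\]
Taking the supremum over all contractions $U_1,U_2:\hh\to\YY_r$, we put
\[
N_{p,r}(\w)=\sup\|\w[U_1,U_2]\|_p,\qquad
n_p(r)=N_{p,r}(\psi_r^2\w)+\|\psi_r^2\w\|_{L^p}.
\]
From (\ref{crude}) and the identity $(\psi_r^2\w)[u,v]=\w[\psi_ru,\psi_rv]$ we get
\begin{equation}\label{crude2}
N_{p,r}(\w)\le Cr\|\w\|_{L^p},\qquad N_{p,r}(\psi_r^2\w)\le CN_{p,r}(\w).
\end{equation}
Finally, for $a=1/2$ and $a=3/2$ let
\[
[f]_{a,r}=\sup\Big\{\Big|\int fh\,dx\Big|:\ h\in C_0^\infty(\Omega_r),\ \||D|^ah\|_{L^2}\le1\Big\}.
\]
Multiplication by $\psi_r^2$ is bounded in $\dot H^{1/2}$ uniformly in $r$. Hence
\begin{equation}\label{dual}
\||D|^{-1/2}\psi_r^2f\|_{L^2}\le C[f]_{1/2,r}.
\end{equation}

\bigskip
{\bf 2.3 Magnetic fields.}
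By a {\it change of gauge} we mean the replacement of $A_2$ by $A_2+\nabla\phi$, that is, of $B$ by $B-\nabla\phi$. Here $\phi$ is real, Lipschitz and tends to zero at infinity, and (\ref{sr}) must persist with some $\rho>1$. The wave operators of $H_2$ are then multiplied by $e^{i\phi}$, so $S_2$ does not change. Neither does $K(\w)$. Indeed, $\bar vDu+u\overline{Dv}$ is divergence free for $u,v\in E\hh$, and so $K(0,\nabla\phi)=0$ whenever $\nabla\phi$ is short-range and $\phi\to0$.

We may enlarge $\chi$ in (\ref{hyp}), and we assume from now on that $\chi=1$ near zero. Let $\Phi$ be the Newton kernel, $\Delta\Phi=\delta$. We use the identity
\begin{equation}\label{lap}
\Delta B_l=\sum_i\partial_iF_{il}+\partial_l\dv B .
\end{equation}

\begin{lemma}\label{coul}
Under assumptions $(\ref{sr})$ and $(\ref{hyp})$ there is a change of gauge after which $\dv B=0$ and $(1-\chi(D))B$ is rapidly decreasing.
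\end{lemma}

\begin{proof}
Let $\phi=\sum_i\partial_i\Phi*B_i=O(\br x^{1-\rho})$ and $B'=B-\nabla\phi$. Then $\dv B'=0$. Since $\chi(D)\nabla^2\Phi=O(\br x^{-d})$, the field $\chi(D)B'$ is short-range. Let $\chi_0\in C_0^\infty$ equal $1$ near zero and be supported where $\chi=1$. By (\ref{lap}),
\[
(1-\chi(D))B_l'=\sum_i(1-\chi_0(D))\Delta^{-1}\partial_i\,(1-\chi(D))F_{il}.
\]
The convolution kernel of $(1-\chi_0(D))\Delta^{-1}\partial_i$ is integrable against every power of $\br x$. So the right-hand side is rapidly decreasing.
\end{proof}

In this gauge $B$ may decay slowly even when $F$ decays fast. The slow part is removed by a multipole expansion, as in the weighted theory of the Laplacian \cite{Mc}.

\begin{lemma}\label{multi}
Let $B$ be short-range, $\dv B=0$ and $[F]_{3/2,r}=O(r^{-s})$, where $s>0$ and $2s\notin\mathbb Z$. Then $[B-\nabla\phi]_{1/2,r}=O(r^{-s})$ for a real function $\phi\in C^\infty$ which, for $|x|\ge1$, is a finite sum of homogeneous functions of orders at most $2-d$.
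\end{lemma}

\begin{proof}
Apply (\ref{lap}) to $\sum_{r\le T}\psi_r^2B$ and convolve with $\Phi$. The terms in which the cut-off is differentiated are locally $O(T^{-1})$. Letting $T\to\infty$, we obtain
\[
B_l=\sum_r\sum_i\partial_i\Phi*(\psi_r^2F_{il}).
\]
Put $t=s-(d-3)/2\notin\mathbb Z$. If $|\partial^\alpha g|\le Mr^{-|\alpha|}$ on $\supp\psi_r$ for $|\alpha|\le2$, then
\begin{equation}\label{mom}
\Big|\int\psi_r^2Fg\,dy\Big|\le CMr^{-t}.
\end{equation}

Consider $x\in\Omega_R$ with $R$ large. The terms with $R/16<r<16R$ are $O(R^{-s})$ in the seminorm $[\,\cdot\,]_{1/2,R}$, by scaling and because convolution with $\nabla\Phi$ locally gains one derivative. By (\ref{mom}), the sum over $r\ge16R$ is pointwise $O(R^{1-d-t})$.

For $r\le R/16$, replace $\nabla\Phi(x-y)$ by its Taylor polynomial in $y$ of degree less than $n$, where $n$ is the least non-negative integer greater than $t$. The error is at most $C\sum_{r\le R}R^{1-d-n}r^{n-t}\le CR^{1-d-t}$. The moments $\sum_r\int y^\alpha\psi_r^2F\,dy$ converge for $|\alpha|<t$, and extending these sums to all $r$ gives an error of the same size. A function bounded by $R^{1-d-t}$ has seminorm $O(R^{-s})$. Therefore
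\[
[B-P]_{1/2,R}=O(R^{-s}),\qquad P=\sum_{0\le j<t}P_j,
\]
where $P_j$ is independent of $R$, smooth for $x\ne0$ and homogeneous of order $1-d-j$.

It follows that $[\curl P]_{3/2,R}=O(R^{-s})$. If $\curl P_j\ne0$, its seminorm is a positive multiple of $R^{-s+t-j}$. Taking $j=0,1,\dots$ in turn, we see that $\curl P_j=0$. By Euler's identity, $P_j=\nabla(x\cdot P_j)/(2-d-j)$. It remains to cut these primitives off near zero.
\end{proof}

\section{The Direct Problem}

{\bf 3.1 Solutions that avoid the origin.}
Let $\Pi_R$ be the projection in $\hh$ onto the spherical harmonics of degree greater than $R$. Its range is orthogonal to polynomials of degree at most $R$. Hence the Taylor series of $e^{ix\cdot\omega}$ gives
\begin{equation}\label{hole}
\|E\Pi_Rf\|_{C^1(|x|\le R/8)}=O(R^{-\infty})\|f\|.
\end{equation}
A rough potential scatters a part of such a wave towards the origin. We cancel this part by correcting the incoming data.

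Fix a smooth non-decreasing function $\vartheta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $e\in\Sp$ put $\vartheta_e(\omega)=\vartheta(2\,\omega\cdot e)$. Let $\mathsf g(x-y)$ be the kernel of $G_0^+$. If the angle between $z$ and $e$ is at most $\pi/6$, then
\begin{equation}\label{green}
\mathsf g(z)=-c_0\int_\Sp e^{iz\cdot\omega}\vartheta_e(\omega)\,d\omega+O(|z|^{-\infty}).
\end{equation}
Indeed, $\mathsf g-\bar{\mathsf g}=-c_0\int e^{iz\cdot\omega}d\omega$. The function $\mathsf g$, and by stationary phase the integral in (\ref{green}), are products of $e^{i|z|}$ with asymptotic series in powers of $|z|$. The same holds, with $e^{-i|z|}$, for $\bar{\mathsf g}$ and for the integral containing $1-\vartheta_e$. Such expansions are unique, which gives (\ref{green}). The remainder solves the Helmholtz equation, so its gradient is also $O(|z|^{-\infty})$.

\begin{lemma}\label{G}
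There is a bounded operator $\Gamma:\BB\to\hh$ such that $\tilde G=G_0^++E\Gamma$ has the following property. If $f=0$ for $|x|<R$, then $\|\tilde Gf\|_{C^1(|x|\le R/4)}=O(R^{-\infty})\|f\|_\BB$.
\end{lemma}

\begin{proof}
Split $\R^d$ into finitely many cones $C_j$, each lying within the angle $\pi/12$ of a unit vector $-e_j$. Put $\Gamma f=c_0\sum_j\vartheta_{e_j}E^*(1_{C_j}f)$. If $y\in C_j$ and $|x|\le|y|/4$, then (\ref{green}) applies to $z=x-y$ and $e=e_j$.
\end{proof}

We write $|u|_r=r^{-1/2}\|u\|_{H^1(\Omega_r)}$.

\begin{lemma}\label{J}
For every $N$ there are $c,C>0$ and operators $J_R$ in $\hh$ such that, for large $R$ and $\|f\|\le1$,
\[
\|J_Rf\|\le C,\qquad\|E^+J_Rf-E\Pi_Rf\|_{\BB_2^*}\le CR^{-\eps},\qquad |E^+J_Rf|_r\le CR^{-N}\ \ (r\le cR).
\]
\end{lemma}

\begin{proof}
Put $R_n=4^{-n}R/8$ and
\[
u_0=E\Pi_Rf,\qquad f_n=-1_{|x|>R_n}Qu_n,\qquad u_{n+1}=\tilde Gf_n .
\]
By (\ref{tail}), $\|u_n\|_{\BB_2^*}\le C_nR^{-n\eps}$. By (\ref{hole}) and Lemma~\ref{G}, $u_n=O(R^{-\infty})$ in $C^1(|x|\le R_n)$. Take $M\ge1$ with $M\eps\ge N$, and set $u=\sum_{n\le M}u_n$ and $J_Rf=\Pi_Rf+\sum_{n<M}\Gamma f_n$. The function
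\[
e=Qu+\sum_{n<M}f_n=Qu_M+\sum_{n<M}1_{|x|\le R_n}Qu_n
\]
is $O(R^{-N})$ in $\BB$, and $(I+G_0^+Q)u=EJ_Rf+G_0^+e$. Thus $E^+J_Rf=u-G^+e$, which gives the estimates.
\end{proof}

\bigskip
{\bf 3.2 The Born operator at large angular momenta.}
From now on $\w=(V_1-V_2,A_1-A_2)$ and $K=K(\w)$, unless a general pair is specified.

\begin{prop}\label{nonlin}
Assume $(\ref{sr})$ and $(\ref{data})$. For every $N$ there are $c,C>0$ such that, for $2\le p\le\infty$ and large $R$,
\[
\|\Pi_RK\Pi_R\|_p\le CR^{-\eps}\sum_{r\ge cR}n_p(r)+CR^{-N}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{J} to $H_1$, with $N+d$ in place of $N$. Put $U_0=E\Pi_R$, $U_1=E_1^+J_R$ and $U_2=E_2^-\Pi_R$. By (\ref{ident}) and (\ref{data}),
\[
c_0(\w+\mathbf q)[U_1,U_2]=\Pi_R(S_1-S_2)J_R=O(R^{-\infty})\quad\text{in }\mathfrak S_2 .
\]
We compare this operator with $\w[U_0,U_0]=\Pi_RK\Pi_R$. Both $U_1-U_0$ and $U_2-U_0=-G_2^-Q_2U_0$ are $O(R^{-\eps})$ as operators into $\BB_2^*$; for the latter use (\ref{tail}) and (\ref{hole}).

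Let $\tilde\psi_r\in C_0^\infty(\Omega_r)$ be scaled cut-offs equal to $1$ near $\supp\psi_r$. If $H_ju=u$ and $H_0u_0=u_0$, then $(\Delta+1)(u-u_0)=Q_ju$. Interior elliptic estimates on balls of a fixed radius give
\begin{equation}\label{ell}
\|\tilde\psi_ru\|_{\YY_r}\le C|u|_r,\qquad
\|\tilde\psi_r(u-u_0)\|_{\YY_r}\le C|u-u_0|_r+Cr^{-\eps}|u|_r .
\end{equation}

Insert the partition $\sum\psi_r^2=1$ in both forms. For $r<cR$, with $c$ small, $\tilde\psi_rU_0$ and $\tilde\psi_rU_1$ are $O(R^{-N-d})$ as operators into $\YY_r$, and $\tilde\psi_rU_2$ is bounded. By (\ref{crude2}), these terms contribute $O(R^{-N})$ in total. For $r\ge cR$, the operators $\tilde\psi_rU_j$ are bounded and $\tilde\psi_r(U_j-U_0)=O(R^{-\eps})$, by (\ref{ell}). Therefore
\[
\|(\psi_r^2\w)[U_1,U_2]-(\psi_r^2\w)[U_0,U_0]\|_p\le CR^{-\eps}N_{p,r}(\psi_r^2\w).
\]
Finally, $\|(\psi_r^2\mathbf q)[U_1,U_2]\|_p\le Cr^{1-\rho}\|\psi_r^2B\|_{L^p}$ by (\ref{crude2}).
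\end{proof}

\bigskip
{\bf 3.3 From free waves to almost free waves.}
The bound (\ref{crude2}) loses a factor $r$, which the gain $R^{-\eps}$ cannot compensate. We now reduce the loss to a logarithm. Let $\beta\in C_0^\infty$ be supported in $1/2\le|\xi|\le2$, with $\sum_\mu\beta(\xi/\mu)=1$ for $\xi\ne0$, where $\mu$ runs over all integer powers of $2$. Put
\[
\NN_p(\w)=\|K(\w)\|_p+\sup_\mu\mu^{1/p-1}\|\beta(D/\mu)\w\|_{L^p}.
\]

\begin{prop}\label{trans}
Let $2\le p<\infty$ and $\kappa_0<2$. For every short-range pair $\w$ with $\hat\w$ supported in $|\xi|\le\kappa_0$,
\[
N_{p,r}(\w)+\|\w\|_{L^p}\le C(d,p,\kappa_0)\log(2r)\,\NN_p(\w).
\]
\end{prop}

\begin{proof}
Write $\NN=\NN_p(\w)$. The series $\sum_{\mu\le2}\beta(D/\mu)\w$ converges uniformly to $\w$, and so $\|\w\|_{L^p}\le C\NN$.

{\it Step 1: localization.} Choose finitely many $\Theta_i\in C_0^\infty$, supported in balls of a small radius $\delta$ centred at points $\omega_i\in\Sp$, such that $\Theta=\sum\Theta_i$ equals $1$ near $\Sp$. If $\|u\|_{\YY_r}\le1$, then $\|(1-\Theta(D))u\|_{H^1}\le Cr^{-1/2}$. The functions $u$, $\Theta_i(D)u$ and their gradients are $O(r^{1/2})$ in $L^2\cap L^\infty$. By (\ref{crude}), replacing $U_1,U_2$ by $\Theta(D)U_1,\Theta(D)U_2$ changes $\w[U_1,U_2]$ by at most $C\|\w\|_{L^p}$ in $\mathfrak S_p$.

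Fix $i,j$. The operator $\w[\Theta_i(D)U_1,\Theta_j(D)U_2]$ vanishes unless $|\omega_i-\omega_j|\le\kappa_0+2\delta$. In that case, take Cartesian coordinates $x=(y,t)\in\R^{d-1}\times\R$ with the $t$-axis close to the direction of $\omega_i+\omega_j$. If $\delta$ is small, the supports of $\Theta_i$ and $\Theta_j$ lie in $\{(\zeta,\tau):|\zeta|<b,\ \tau>0\}$ for a fixed $b<1$. Let $b<b'<1$, $a(\zeta)=(1-|\zeta|^2)^{1/2}$ and $\omega(\zeta)=(\zeta,a(\zeta))$.

Given $\xi_0\in\supp\beta$, we can choose the $t$-axis not parallel to $\xi_0$, and the $y_1$-axis along the projection $\eta_0\ne0$ of $\xi_0$ on $\R^{d-1}$. The Hessian of $a$ satisfies $-a''\ge I$. Hence
\begin{equation}\label{convex}
(-a''(\zeta)\eta)_1\ge c>0\qquad\text{for }|\zeta|\le b'\text{ and }\eta\text{ near }\eta_0 .
\end{equation}
By a finite partition of unity we split $\beta$ into pieces $\beta_l$, each supported close to such a point $\xi_0$. Let $\vv=\beta_l(D/\mu)\w$. Then $\|K(\vv)\|_p\le C\NN$ by (\ref{conv}), and $\|\vv\|_{L^p}\le C\mu^{1-1/p}\NN$. It suffices to prove that
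\begin{equation}\label{goal}
\|\vv[\Theta_i(D)U_1,\Theta_j(D)U_2]\|_p\le C\NN\min\{1,(\mu r)^{1/2}\},
\end{equation}
because the sum of the right-hand sides over $\mu\le2$ is at most $C\NN\log(2r)$.

{\it Step 2: truncation in $t$.} Let $\tilde\vv(\cdot,t)$ be the Fourier transform of $\vv$ in $y$. For a Schwartz function $g(\zeta,\eta)$ with values in $\mathbb C^{1+d}$, let $\Op_t(g)$ be the operator in $L^2(\R^{d-1})$ whose kernel in the Fourier representation is
\[
(2\pi)^{1-d}\,g\big(\zeta,(\zeta'-\zeta)/\mu\big)\cdot\tilde\vv(\zeta'-\zeta,t).
\]
If $g(\zeta,\eta)=\int e^{iz\cdot\eta}g_z(\zeta)dz$, then $\Op_t(g)=\int\vv(y+z/\mu,t)\cdot g_z(D_y)\,dz$. By (\ref{crude}),
\begin{equation}\label{op}
\|\Op_t(g)\|_p\le|g|\,\|\vv(\cdot,t)\|_{L^p},
\end{equation}
where $|g|$ is a fixed Schwartz seminorm. The same is true for $p=\infty$.

Let $\kappa\in C_0^\infty(|\zeta|<b')$ equal $1$ for $|\zeta|\le b$. Let $\kappa_1\in C_0^\infty$ equal $1$ on the projection of $\supp\beta_l$ and be supported where (\ref{convex}) holds. With $\zeta'=\zeta+\mu\eta$, put
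\[
g_0=\kappa(\zeta)\kappa(\zeta')\kappa_1(\eta)\big(1,-\omega(\zeta)-\omega(\zeta')\big),\qquad
\Psi=\mu^{-1}\big(a(\zeta)-a(\zeta')\big),
\]
\[
\mathcal A(t)=e^{-ita(D_y)}\Op_t(g_0)\,e^{ita(D_y)}=\Op_t(e^{i\mu t\Psi}g_0).
\]
On $\supp g_0$, all derivatives of $g_0$ and $\Psi$ in $(\zeta,\eta)$ are bounded uniformly in $\mu$, and $\partial\Psi/\partial\zeta_1\ge c$ by (\ref{convex}). The integral $\int_\R\mathcal A(t)dt$ converges in operator norm. Up to bounded factors on both sides, it is the operator $K(\vv)$ written in the coordinates $\zeta$ on $\Sp$. So its norm in $\mathfrak S_p$ is at most $C\NN$.

Macaev's theorem (see \cite[Ch.~III]{GK}) states that multiplication of a kernel $X(y',y)$ by the indicator of $\{y_1>y_1'\}$ is bounded in $\mathfrak S_p$ for $1<p<\infty$. By averaging over translations in $y_1$, multiplication by $\vartheta(y_1-y_1')$ is also bounded. Denote this operation by $\mathcal T$. Then $\mathcal T\Op_t(g)=\Op_t(\vartheta(D_{\zeta_1})g)$, and therefore
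\[
\int_0^\infty\mathcal A(t)dt=\mathcal T\int_\R\mathcal A(t)dt+\int_\R\Op_t(\tilde g_t)\,dt,\qquad
\tilde g_t=\big(1_{t>0}-\vartheta(D_{\zeta_1})\big)e^{i\mu t\Psi}g_0 .
\]
The interchange of $\mathcal T$ with the integral is justified by testing on compactly supported functions of $y$, since on bounded sets $\mathcal T$ is continuous in operator norm.

For $t>0$ the multiplier $1-\vartheta(z)$ is supported in $z\le1$, while the phase $\mu t\Psi-z\zeta_1$ has $\zeta_1$-derivative at least $c\mu t-z$. The case $t<0$ is symmetric. Integration by parts shows that every Schwartz seminorm of $\tilde g_t$ is $O(\br{\mu t}^{-2})$. By (\ref{op}) and H\"older's inequality, the last integral has norm at most $C\mu^{1/p-1}\|\vv\|_{L^p}\le C\NN$. Thus $\|\int_0^\infty\mathcal A\|_p\le C\NN$, and by translation of $\vv$ the same holds for every half-line $(t_0,\infty)$. Also $\|\int_0^t\mathcal A\|_p\le C(\mu|t|)^{1-1/p}\NN$ by (\ref{op}). Hence $\mathcal M(t)=\int_0^t\mathcal A$ satisfies
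\begin{equation}\label{M}
\|\mathcal M(t)\|_p\le C\NN\min\{1,(\mu r)^{1/2}\}\br{t/r}^{1/2}.
\end{equation}

{\it Step 3: Duhamel's formula.} Let $u_1=\Theta_i(D)U_1f_1$ and $u_2=\Theta_j(D)U_2f_2$. These are Schwartz functions. For $n=1,2$ put $\mathsf u_n(t)=e^{-ita(D_y)}u_n(\cdot,t)$ and $h_n=(D_t-a(D_y))u_n$. Then $\|\mathsf u_n'(t)\|=\|h_n(\cdot,t)\|$. Since $\tau-a=(\tau^2+|\zeta|^2-1)/(\tau+a)$, the function $h_n$ is the convolution of $(\Delta+1)U_nf_n$ with a fixed Schwartz function. So
\begin{equation}\label{h}
\|\br{t/r}^2h_n\|_{L^2}\le Cr^{-1/2}\|f_n\|.
\end{equation}
If $v_d$ is the last component of $\vv$, then
\[
\vv[u_1,u_2]=\int(\mathcal A(t)\mathsf u_1,\mathsf u_2)\,dt-\int v_d\,(h_1\bar u_2+u_1\bar h_2)\,dx .
\]
By (\ref{crude}) and (\ref{h}), the second term defines an operator with norm at most $C\|\vv\|_{L^p}\le C\mu^{1/2}\NN$ in $\mathfrak S_p$. After integration by parts, the first term becomes
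\[
-\iint\big(\mathcal M(\max\{t,t'\})\,\mathsf u_1'(t),\mathsf u_2'(t')\big)\,dt\,dt' .
\]
An integral operator with an operator-valued kernel $X(t',t)$ has norm at most $(\iint\|X\|_p^2\,dtdt')^{1/2}$ in $\mathfrak S_p$. This is clear for $p=2,\infty$, and follows in general by complex interpolation. Take $X=\br{t'/r}^{-2}\mathcal M(\max\{t,t'\})\br{t/r}^{-2}$. By (\ref{M}), the resulting bound is $Cr\NN\min\{1,(\mu r)^{1/2}\}$. The two factors $r^{-1/2}$ in (\ref{h}) now give (\ref{goal}).
\end{proof}

\section{The Inverse Problem}

{\bf 4.1 Inversion of the Born operator.}
In this subsection $\w=(W,B)$ is any short-range pair, $K=K(\w)$, and $\chi\in C_0^\infty(|\xi|<2)$. If $\w$ has compact support, then (\ref{conv})--(\ref{born}) give
\begin{equation}\label{N2}
\NN_2(\chi(D)\w)\le C\||D|^{-1/2}\w\|_{L^2}.
\end{equation}
We need two estimates in the opposite direction.

\begin{lemma}\label{inv1}
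If $\dv B=0$ and $2\le p\le\infty$, then $\NN_p(\chi(D)\w)\le C\|K\|_p$.
\end{lemma}

\begin{proof}
In view of (\ref{conv}), only the second term of $\NN_p$ has to be estimated. By (\ref{born}), the mean values of $K$ and $\theta K$ over $\theta\in\Sp\cap\xi^\perp$ are $\hat W$ and $-2m(d-1)^{-1}\hat B^\perp$, where $\hat B^\perp$ is the projection of $\hat B$ on $\xi^\perp$. Put
\[
b(\nu,\omega)=\chi(\xi)\beta(\xi/\mu)|\xi|m^{3-d}\Big(1,-\frac{d-1}{2m}\theta\Big),\qquad
\mathcal IX(x)=\iint e^{ix\cdot\xi}\,b\,X\,d\nu d\omega .
\]
By (\ref{meas}), $\mathcal IK=c_d\,\chi(D)\beta(D/\mu)(W,B^\perp)$, with $c_d>0$, whenever $\w$ has compact support.

The kernel $b$ is supported in $|\nu-\omega|\le2\mu$, and its derivatives of order $n$ are $O(\mu^{1-n})$. Cut it into $O(\mu^{1-d})$ pieces supported in products of caps of radius $O(\mu)$. By scaling, each piece has trace norm $O(\mu^d)$, so $b$ has trace norm $O(\mu)$. Hence $\mathcal IX$ is defined, as a trace, for every bounded $X$, and $\|\mathcal IX\|_{L^\infty}\le C\mu\|X\|_\infty$. In particular, the formula for $\mathcal IK$ extends by truncation to all short-range $\w$.

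By Plancherel's theorem and (\ref{meas}), $\|\mathcal IX\|_{L^2}\le C\mu^{1/2}\|X\|_2$. Interpolation gives $\|\mathcal IK\|_{L^p}\le C\mu^{1-1/p}\|K\|_p$, as required.
\end{proof}

The second estimate uses only large angular momenta. It extends to all frequencies $|\xi|<2$ the device of \cite[subs.~4.1]{WY}, where the value at a point $x$ is obtained from a plane orthogonal to $x$. Such planes exist because $d\ge3$.

\begin{lemma}\label{inv2}
Let $\w\in L^2$, $K\in\mathfrak S_2$, $0<\gamma<1$ and $L=R^\gamma$. Then
\[
[\chi(D)W]_{1/2,R}+[\chi(D)F]_{3/2,R}\le C\|\Pi_LK\Pi_L\|_2+O(R^{-\infty}).
\]
\end{lemma}

\begin{proof}
We have $m\ge m_0>0$ on $\supp\chi$; put $\delta=m_0/10$. By a partition of unity and scaling, it suffices to use test functions $h\in C_0^\infty(\Omega_R)$ supported in a cone $|x/|x|-e|<\delta$, where $e\in\Sp$.

Let $(\theta,\tau)$ run over the orthonormal pairs in $\R^d$, with the invariant measure, and let $\Lambda$ be the oriented plane that they span. Let $g$ be a smooth function of $\Lambda$, supported in the non-empty open set of planes on which the projection of $e$ has length less than $\delta$. For $j=0,1$ and $X\in\mathfrak S_2$ put
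\[
\ell_j(X)=\int g(\Lambda)\int_{\theta^\perp}|\xi\cdot\tau|\Big(\frac{\xi\cdot\tau}{m}\Big)^j\chi(\xi)\hat h(-\xi)\,X(\nu,\omega)\,d\xi\,d(\theta,\tau).
\]
By (\ref{meas}) and the Schwarz inequality,
\begin{equation}\label{ellj}
|\ell_j(X)|\le C\||D|^{j+1/2}h\|_{L^2}\|X\|_2 .
\end{equation}

Insert (\ref{born}) for $X$. The map $(\theta,\tau)\mapsto(-\theta,-\tau)$ preserves $\Lambda$. So the magnetic term drops out for $j=0$, and the electric term for $j=1$. For $\xi\perp\theta$ we have $i(\xi\cdot\tau)\,\theta\cdot\hat B=\hat F_\Lambda$, where $F_\Lambda=\sum F_{il}\tau_i\theta_l$ depends on the pair only through $\Lambda$. If $(\theta_\alpha,\tau_\alpha)$ is the pair rotated by the angle $\alpha$ in $\Lambda$, polar coordinates in $\Lambda$ give
\[
\int_0^{2\pi}\int_{\theta_\alpha^\perp}|\xi\cdot\tau_\alpha|f(\xi)\,d\xi\,d\alpha=2\int_{\R^d}f\,d\xi .
\]
Thus, with non-zero constants $c$ and $c'$,
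\[
\ell_0(K)=c\int g\,d\Lambda\int h\,\chi(D)W\,dx,\qquad
\ell_1(K)=c'\iint g\,h\,\chi(D)F_\Lambda\,dx\,d\Lambda .
\]
A two-form vanishing on an open set of planes is zero. So finitely many choices of $g$ yield $W$ and all components of $F$. By (\ref{ellj}), it remains to show that $\ell_j(X)=O(R^{-\infty})\|h\|_{L^1}$ for $X=(I-\Pi_L)K$ and for $X=\Pi_LK(I-\Pi_L)$.

In the first case $X$ is a spherical polynomial in $\nu$ of degree at most $L$. Its $\nu$-derivatives of order $n$ are bounded by $C_nL^{n+d}\|K(\cdot,\omega)\|_\hh$. Take $\omega$ instead of $\xi$ as the variable of integration. Then
\[
m=\omega\cdot\theta,\qquad \nu=2m\theta-\omega,\qquad \xi\cdot\tau=-2\,\omega\cdot\tau,\qquad d\xi=2^{d-1}m\,d\omega .
\]
Write $\hat h(-\xi)=\int e^{ix\cdot\xi}h(x)dx$, fix $x,\omega,\tau$, and integrate first over $\theta\in\Sp\cap\tau^\perp$. The only non-smooth factor, $|\xi\cdot\tau|$, is now constant. The gradient in $\theta$ of the phase $x\cdot\xi=2(\omega\cdot\theta)(x\cdot\theta)-2x\cdot\omega$ is the projection of $2mx+2(x\cdot\theta)\omega$ on $\Lambda^\perp$. Since the projection of $x$ on $\Lambda$ has length at most $2\delta|x|$, this gradient has length at least $m_0|x|$. Each integration by parts therefore gains $L/R=R^{\gamma-1}$. In the second case exchange the roles of $\nu$ and $\omega$.
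\end{proof}

\bigskip
{\bf 4.2 Determination of the potentials at infinity.}
We can now prove the main result.

\begin{theorem}\label{main}
Let $d\ge3$, $k>0$, and let $(V_1,A_1)$, $(V_2,A_2)$ satisfy $(\ref{sr})$ with some $\rho>1$. Suppose that the difference of the scattering matrices at the energy $k^2$ has a smooth kernel. If $(\ref{hyp})$ holds, then $V_1-V_2$ and $\curl A_1-\curl A_2$ are rapidly decreasing.
\end{theorem}

\begin{proof}
By Lemma~\ref{coul}, after decreasing $\rho$ if necessary, we may assume that $\dv B=0$ and that $(1-\chi(D))\w$ is rapidly decreasing.

{\it Step 1: iteration in the Schatten exponent.} Call $p\in(2,\infty)$ {\it good} if $n_p(r)=O(r^{-\gamma})$ for some $\gamma>0$. By (\ref{crude2}), $n_p(r)\le Cr^{d/p-\eps}$, so all large $p$ are good.

Let $p$ be good. Proposition~\ref{nonlin} gives
\begin{equation}\label{good}
\|\Pi_RK\Pi_R\|_p=O(R^{-\eps}).
\end{equation}
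The rank of $K-\Pi_RK\Pi_R$ is $O(R^{d-1})$. Hence the $n$-th singular value of $K$ is $O(n^{-1/p-\eps/(d-1)})$, and
\[
K\in\mathfrak S_q,\qquad 1/q=1/p+\eps/d .
\]
Suppose that $q\ge2$. Apply Proposition~\ref{trans} and Lemma~\ref{inv1} to $\chi(D)\w$, and (\ref{crude2}) to $\psi_r^2(1-\chi(D))\w$. This yields $n_q(r)\le C\log(2r)$. Since $n_\infty(r)\le Cr^{-\eps}$, H\"older's inequality shows that every exponent greater than $q$ is good.

After finitely many repetitions we reach a good $p$ for which $q<2$. Then $K\in\mathfrak S_2$, and $\w\in L^2$ by Proposition~\ref{trans} and Lemma~\ref{inv1}. Moreover, H\"older's inequality between (\ref{good}) and $\|\Pi_RK\Pi_R\|_q\le\|K\|_q$ gives
\begin{equation}\label{ind}
\|\Pi_RK\Pi_R\|_2=O(R^{-s_0})
\end{equation}
for some $s_0>0$.

{\it Step 2: iteration in the order of decay.} Suppose that (\ref{ind}) holds, and let $0<s<s_0$, $2s\notin\mathbb Z$. Lemma~\ref{inv2} with $\gamma=s/s_0$, together with (\ref{hyp}), gives
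\[
[W]_{1/2,r}+[F]_{3/2,r}=O(r^{-s}).
\]
Take $\phi$ from Lemma~\ref{multi} and put $\w'=(W,B-\nabla\phi)$. Since $\nabla\phi$ is a symbol of order $1-d\le-2$, this change of gauge preserves (\ref{sr}) with the same $\rho$. Also $\w'\in L^2$, and $(1-\chi(D))\w'$ is rapidly decreasing. By (\ref{dual}),
\[
\||D|^{-1/2}\psi_r^2\w'\|_{L^2}=O(r^{-s}).
\]

Let $\chi_1\in C_0^\infty(|\xi|<2)$ equal $1$ near $\supp\chi$. The operator $(1-\chi_1(D))\psi_r^2\chi(D)$ has norm $O(r^{-\infty})$ in $L^2$. Hence $(1-\chi_1(D))\psi_r^2\w'=O(r^{-\infty})$ in $L^2$. We apply (\ref{crude2}) to this part of $\psi_r^2\w'$, and Proposition~\ref{trans} with (\ref{N2}) to $\chi_1(D)\psi_r^2\w'$. In the new gauge we obtain
\begin{equation}\label{n2}
n_2(r)=O(r^{-s}\log(2r)).
\end{equation}
The operators $K$ and $S_2$ have not changed. So Proposition~\ref{nonlin} gives $\|\Pi_RK\Pi_R\|_2=O(R^{-s-\eps}\log R)$. Taking $s$ close to $s_0$, we get (\ref{ind}) with $s_0+\eps/2$ in place of $s_0$.

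It follows that (\ref{n2}) holds for arbitrarily large $s$, in a gauge depending on $s$. In particular, $\|\psi_r^2\w'\|_{L^2}=O(r^{-s}\log(2r))$. The functions $\chi(D)W$ and $\chi(D)F$ do not depend on the gauge, and they are convolutions of $\w'$ with Schwartz functions. Hence they are rapidly decreasing. Together with (\ref{hyp}), this proves the theorem.
\end{proof}

\bigskip
{\bf 4.3 Rough homogeneous terms.}
For homogeneous terms the case $p=\infty$ of Proposition~\ref{nonlin} suffices, and condition (\ref{hyp}) is not needed.

\begin{theorem}\label{rough}
Let $d\ge3$, assume $(\ref{sr})$ and $(\ref{data})$, and let $F$ be locally bounded. Suppose that, for some $\sigma>1$,
\[
W=W^0+o(|x|^{-\sigma}),\qquad F=F^0+o(|x|^{-\sigma-1}),\qquad |x|\to\infty,
\]
where $W^0$ and $F^0$ are homogeneous of orders $-\sigma$ and $-\sigma-1$, and are bounded and measurable on $\Sp$. Then $W^0=0$ and $F^0=0$ almost everywhere.
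\end{theorem}

\begin{proof}
We may assume that $\rho\le\sigma$. We start from the gauge of \cite{Ya}. For $x\ne0$, the function $\phi(x)=-\int_1^\infty x\cdot B(tx)dt$ satisfies
\[
B_l-\partial_l\phi=-\int_1^\infty t\sum_ix_iF_{il}(tx)\,dt .
\]
Cutting $\phi$ off near zero, we obtain a bounded field $B'=B-\nabla\phi=B^0+o(|x|^{-\sigma})$. Here $B^0$ is homogeneous of order $-\sigma$ and $\curl B^0=F^0$ for $x\ne0$. Next put $B''=B'+\nabla(1-\Delta)^{-1}\dv B'$. By (\ref{lap}),
\[
B''_l=(1-\Delta)^{-1}\Big(B_l'-\sum_i\partial_iF_{il}\Big),\qquad \dv B''=(1-\Delta)^{-1}\dv B' ,
\]
and both are $O(\br x^{-\sigma})$. Thus the passage from $B$ to $B''$ is a change of gauge, after which $n_\infty(r)=O(r^{1-\sigma})$. By Proposition~\ref{nonlin}, $\|\Pi_LK\Pi_L\|_\infty=O(L^{1-\sigma-\eps})$. Note that $K=K(W,B')$.

Let $z\ne0$, and let $f\in C^\infty(\Sp)$ be supported in a small cap that does not contain $\pm z/|z|$. Put $f_R=e^{-iRz\cdot\omega}f$. For $L=R^\gamma$, $\gamma<1$, integration by parts gives $\|(I-\Pi_L)f_R\|=O(R^{-\infty})$. Taking $\gamma$ close to $1$, we find that $R^{\sigma-1}(Kf_R,f_R)\to0$.

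On the other hand, $Ef_R(R(z+x))=Ef(Rx)$. By stationary phase, $R^{d-1}|Ef(Rx)|^2$ is bounded by $C|x|^{1-d}$, is $O(R^{-\infty})$ near $x=-z$, and tends to $(2\pi/|x|)^{d-1}\sum_\pm|f(\pm x/|x|)|^2$. The same holds for the current $2\,{\rm Re}\,(\overline{Ef}\,DEf)$, with the additional factors $\pm2x/|x|$ in the limit. Dominated convergence gives
\[
\int_\Sp|f(\omega)|^2\int_\R(W^0-2\,\omega\cdot B^0)(z+t\omega)\,dt\,d\omega=0 .
\]
Separating the parts even and odd in $\omega$, we see that $W^0$ and $\omega\cdot B^0$ have zero integrals over almost all lines.

We conclude as in \cite[subs.~4.1]{WY}. Convolve $W^0$ and $B^0$ with a mollifier supported in $|x|<\delta$. Consider a two-dimensional plane at a distance greater than $\delta$ from the origin. On it, the mollified $W^0$ and the tangential component of the mollified $F^0$ are smooth short-range functions with zero Radon transform. Hence they vanish. Let $\delta\to0$.
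\end{proof}

Applied successively, Theorem~\ref{rough} shows that all terms of expansions in bounded measurable homogeneous functions are determined by the singularities of the amplitude.

\bigskip
{\bf 4.4 A counter-example.}
Here $A=0$, and we write $S(V)$, $E_V^+$, $G_V^+$ for the objects corresponding to a potential $V$. The construction starts from the well-known fact that a potential whose Fourier transform vanishes for $|\xi|\le2k$ is invisible in the Born approximation.

\begin{example}\label{sharp}
For all $d\ge3$, $k>0$ and $\rho>1$ there is a real smooth potential $V=O(\br x^{-\rho})$ with the following properties. The operator $S(V)-I$ has a smooth kernel. The function $(1-\chi(D))V$ belongs to the Schwartz class for every $\chi\in C_0^\infty$ equal to $1$ near the closed ball $|\xi|\le2k$. However, $V$ is not rapidly decreasing.
\end{example}

\begin{proof}
Again $k=1$.

{\it Step 1: an almost transparent potential.} Given $\eta>0$ and $M$, we construct real radial Schwartz functions $w_1,\dots,w_M$, with Fourier transforms supported in $|\xi|\le2+\eta$, such that $w_1(0)=1$ and
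\[
S(v_t)=I+O(t^{M+1}),\qquad v_t=\sum_{n=1}^Mt^nw_n,\quad t\to0 .
\]
Take $\hat w_1$ supported in $2<|\xi|<2+\eta$. Suppose that $S(\sum_{l<n}t^lw_l)=I+c_0t^nX+O(t^{n+1})$. The Born series shows that $X$ has a smooth $O(d)$-invariant kernel, and $X=X^*$ by unitarity. This kernel is a smooth, even, periodic function of the angle between $\nu$ and $\omega$. So it is a smooth real function of $|\nu-\omega|^2\in[0,4]$. Extending it, we write it as $-\hat w_n(\nu-\omega)$ with $w_n$ as required. Adding $t^nw_n$ removes the term of order $n$.

{\it Step 2: adding a distant copy.} Let $V_0$ be a real Schwartz function. Put $V=V_0+v$, where $v=v_t(\cdot-z)$, $|z|=R\to\infty$ and $t=R^{-\rho-1}$. Then $\|\br x^\rho v\|_{L^\infty}=O(R^{-1})$, so $G_V^+$ and $G_v^+$ are uniformly bounded. We claim that $Y=S(V)-S(V_0)$ has norm $O(R^{-M})$.

We use the following consequence of (\ref{green}). Let $z_2-z_1=Re$ with $e\in\Sp$, and let $\|\br{x-z_1}^Nh\|_{L^2}\le C_N$ for all $N$. Then
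\begin{equation}\label{far}
G_0^+h=-c_0E\vartheta_eE^*h+O(R^{-\infty})\quad\text{in }L^2(|x-z_2|<R/8).
\end{equation}
Let $\|f\|\le1$ and $u=E_{V_0}^+f=Ef-G_0^+V_0u$. By (\ref{far}), $\|v(u-Ef')\|_\BB=O(R^{-\infty})$ for some $f'$ with $\|f'\|\le C$. Put $h=-vE_v^+f'$, so that $h=-v(Ef'+G_0^+h)$. By Step~1 and translation covariance, $c_0E^*h=(I-S(v))f'=O(R^{-M})$. Using (\ref{far}) with $z_1=z$ and $z_2=0$, we find that
\[
h_1=v(u-Ef')+V_0G_0^+h=O(R^{-M})\quad\text{in }\BB .
\]
The function $\tilde u=u+G_0^+h$ satisfies $V\tilde u=V_0u-h+h_1$ and $(I+G_0^+V)\tilde u=Ef+G_0^+h_1$. Hence $E_V^+f=\tilde u-G_V^+h_1$, and
\[
Yf=c_0E^*(-h+h_1-VG_V^+h_1)=O(R^{-M}).
\]
This proves the claim.

Differentiating the kernel of $E^*(V-VG_V^+V)E$, we see that the kernel of $Y$ is $O(R^n)$ in $H^n(\Sp\times\Sp)$ for every $n$. Consequently
\[
\|Y\|_2^2\le\|Y\|_\infty\|Y\|_1\le CR^{d-M},\qquad
\|Y\|_{H^j}^2\le C\|Y\|_2\|Y\|_{H^{2j}}\le CR^{2j+(d-M)/2}.
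\]
So $Y\to0$ in $H^j$ if $M>d+4j$.

{\it Step 3: summation.} Starting from $V^{(0)}=0$, obtain $V^{(j)}$ from $V^{(j-1)}$ by Step~2, with $\eta=1/j$, $M=d+4j+1$ and a centre $z_j$. Choose $|z_j|\ge j$ so large that
\[
\|\br x^\rho(V^{(j)}-V^{(j-1)})\|_{L^\infty}+\|S(V^{(j)})-S(V^{(j-1)})\|_{H^j}\le2^{-j}
\]
and $|V^{(j)}(z_l)|>\frac12|z_l|^{-\rho-1}$ for all $l\le j$. The limit $V$ is $O(\br x^{-\rho})$. It is smooth, because $\hat V$ has compact support, and it is not rapidly decreasing. The scattering matrix is continuous with respect to the norm $\|\br x^\rho\,\cdot\,\|_{L^\infty}$, so the kernel of $S(V)-I$ belongs to every $H^j$. Finally, $1-\chi(D)$ annihilates all but finitely many of the Schwartz functions $V^{(j)}-V^{(j-1)}$.
\end{proof}

\bigskip
{\bf 4.5 Global uniqueness.}
Let $d\ge3$ and $A_1=A_2=0$. Weder \cite[Theorem~4.2]{We} proved that two potentials satisfying (\ref{sr}) coincide if they are equal outside a ball and have the same scattering matrix at one energy. Together with Theorem~\ref{rough}, this gives the following extension of \cite[Theorem~4.6]{WY}.

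\begin{corollary}
Let $V_1$, $V_2$ satisfy $(\ref{sr})$. Suppose that, outside a ball, $V_1-V_2$ is a finite sum of homogeneous functions of orders less than $-1$ that are bounded and measurable on $\Sp$. If $S_1=S_2$ at some positive energy, then $V_1=V_2$.
\end{corollary}

Indeed, by Theorem~\ref{rough} the homogeneous terms vanish one after another, so that $V_1=V_2$ outside a ball.

\end{document}
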